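\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
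\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Adjoint bundles on projective bundles over surfaces]{Very ampleness of adjoint bundles on projective bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use reduction to positive characteristic to study adjoint line bundles on $X=\PP(E)$, where $E$ is a semistable vector bundle of arbitrary rank on a smooth complex projective surface. We prove that $\omega_X\otimes L^m$ is very ample for every ample line bundle $L$, once $m$ exceeds an explicit constant depending only on $\dim X$. This settles the uniform form of Fujita's very ampleness conjecture for these varieties. We also obtain a bound for the separation of finite subschemes that is linear in their length, and we treat extensions of ample semistable bundles.
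\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $L$ be an ample line bundle on $X$. Fujita conjectured that $\omega_X\otimes L^m$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$ \cite{Fuj87}. For surfaces, both statements follow from Reider's theorem \cite{Rei88}. In higher dimension, Angehrn and Siu proved global generation with a bound quadratic in $n$ \cite{AS95}, and Han proved it with a linear bound \cite{Han26}. A proof with the conjectured bound was announced in \cite{OAI26}.

Much less is known about very ampleness. Demailly and Siu showed that $\omega_X^2\otimes L^m$ is very ample when $m$ is larger than a function of $n$ \cite{Dem93}, \cite{Siu96}. With a single copy of $\omega_X$, it is an open problem whether \emph{any} bound depending only on $n$ exists, already for $n=3$. The difficulty lies in the separation of tangent vectors. Seshadri constants do not give such a bound, since they can be arbitrarily small at special points \cite[Section 5.2]{Laz04}.

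The problem is already interesting for projective bundles $X=\PP(E)$. When the base is a curve, adjoint bundles on $X$ were studied by Butler \cite{But94}, and Dao recently proved Fujita's very ampleness conjecture in every rank, allowing the ample factors to be different \cite{Dao26}. His argument depends on the base being one-dimensional. For toric vector bundles, global generation was studied by Laface \cite{Laf26}. In this paper the base is an arbitrary smooth projective surface. We call a vector bundle \emph{semistable} if it is slope semistable with respect to some ample divisor.

\begin{introthm}\label{thmA}
Let $E$ be a semistable vector bundle of rank $r\geq 2$ on a smooth complex projective surface. Let $X=\PP(E)$ and $n=\dim X=r+1$. If $L_1,\ldots,L_m$ are ample line bundles on $X$ and
$$m\geq 2\cdot n!+n-1,$$
then $\omega_X\otimes L_1\otimes\cdots\otimes L_m$ is very ample.
\end{introthm}

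The bound does not involve the surface or the Chern classes of $E$. The polarization for which $E$ is semistable need not be related to the $L_i$. Theorem \ref{thmA} is the case $\ell=2$ of the following result.

\begin{introthm}\label{thmB}
In the setting of Theorem \ref{thmA}, let $Z\subseteq X$ be a finite subscheme of length $\ell\geq1$. If
$$m\geq \ell\,(n!+1)+n-3,$$
then the restriction map
$$H^0(X,\omega_X\otimes L_1\otimes\cdots\otimes L_m)\to H^0(Z,\omega_X\otimes L_1\otimes\cdots\otimes L_m|_Z)$$
is surjective.
\end{introthm}

Linear growth in $\ell$ is the best possible order, as one sees by taking $Z$ on a line in a fiber. Applying the theorem to unions of fat points, we obtain a statement about jets.

\begin{introcor}\label{corC}
In the same setting, $\omega_X\otimes L_1\otimes\cdots\otimes L_m$ is $k$-jet ample for
$$m\geq \binom{n+k}{n}(n!+1)+n-3.$$
\end{introcor}

Theorem \ref{thmA} also gives information about unstable bundles whose graded pieces are ample. There is no restriction on the slopes of these pieces, and they may be semistable for different polarizations.

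\begin{introthm}\label{thmD}
Let $E$ be a vector bundle of rank $r\geq2$ on a smooth complex projective surface. Suppose that $E$ has a filtration whose successive quotients are ample semistable vector bundles. Then $\omega_X\otimes\sO_X(m)$ is very ample on $X=\PP(E)$ for $m\geq 2\cdot n!+n-1$, where $n=r+1$.
\end{introthm}

These results do not settle the problem for an arbitrary variety, or even for an arbitrary unstable bundle on a surface (see Remark \ref{remunstable}). Moreover, our constant is far from the value $n+2$ predicted by Fujita.

We now describe the proof of Theorem \ref{thmB}. Suppose that the restriction map is not surjective. This gives an extension in the derived category of $X$, and suitable twists of it push forward to torsion-free sheaves on the surface. After reducing modulo a large prime $p$, we use the Harder--Narasimhan filtrations of these sheaves to define subspaces
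$$U_t\subseteq \sO_X/I_Z^{[p]},\qquad n+\ell-3\leq t\leq m-1,$$
of the Frobenius thickening of $Z$, which has length $\ell p^n$. We then prove two facts about the limits $e_t=\lim p^{-n}\dim U_t$. First, each $e_t$ is the top Chern character of a class in the Grothendieck group of $X$, so that $n!\,e_t$ is an integer (Proposition \ref{integrality}). Second, the $e_t$ increase strictly and lie between $0$ and $\ell$ (Propositions \ref{bounds} and \ref{growth}). Together these facts bound $m$. The proof of the second fact needs the Seshadri constants to be positive, but it needs no lower bound for them.

Several of the ingredients come from earlier work. The extension is the higher dimensional version of Reider's bundle suggested by Arcara and Bertram \cite{AB11}. Bayer, Bertram, Macr\`i and Toda used it to deduce very ampleness on threefolds from a conjectural Bogomolov--Gieseker inequality \cite{BBMT14}. Our proof does not use an inequality of this type. The study of Chern classes through Frobenius pullbacks goes back to Gieseker \cite{Gie79}; see \cite{LLPZ26} for recent work in this direction. Brenner and Trivedi computed Hilbert--Kunz multiplicities from Harder--Narasimhan filtrations \cite{Bre06}, \cite{Tri05}, and Proposition \ref{integrality} is in the same spirit. Musta\c{t}\u{a} and Schwede used Frobenius thickenings to measure local positivity \cite{MS14}. Finally, counting initial monomials, as we do in Proposition \ref{growth}, is familiar from the theory of Okounkov bodies \cite{LM09}.

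\section{Preliminaries}

Throughout the paper, $S$ is a smooth projective surface, $E$ is a vector bundle of rank $r\geq 2$ on $S$, and
$$f\colon X=\PP(E)=\operatorname{Proj}\Sym E\to S.$$
We put $n=r+1$. The \emph{fiber degree} of a line bundle on $X$ is its degree on a line in a fiber of $f$. In characteristic $p$, we write $F$ for the absolute Frobenius morphism. It is finite and flat on a smooth variety, and $F^*I=I^{[p]}$ for an ideal sheaf $I$.

\subsection{Reduction to positive characteristic}\label{secreduction}

In this section we fix our conventions for reduction modulo $p$.

Each argument below involves finitely many complex projective varieties, sheaves, perfect complexes and morphisms. We choose models for them over a finitely generated subring $\Lambda\subseteq\CC$. After localizing $\Lambda$, we may assume that the varieties are smooth over $\Lambda$. We may also assume that the sheaves, kernels, cokernels, direct images and Ext groups that occur are flat over $\Lambda$ and commute with base change.

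As $\Lambda$ is a countable Jacobson domain, there is a sequence of closed points of $\Spec\Lambda$ such that each nonzero element of $\Lambda$ vanishes at only finitely many of them. Their residue characteristics $p$ tend to infinity. We work on the geometric fibers over these points, and we keep the same notation for the reduced objects. The expressions ``$p\gg0$'', $\lim$, $o(\cdot)$ and $O(\cdot)$ refer to this sequence. An open condition that holds over $\CC$, such as ampleness, holds for $p\gg0$.

\begin{lemma}\label{serre}
Let $N$ be an ample line bundle on the complex variety $X$, and let $\Sigma\subseteq X$ be a finite set. There is a real number $0<\gamma<1$ such that the following hold for $p\gg0$.
\begin{enumerate}
\item[(i)] $H^j(X,N^p)=0$ for $j>0$, and $H^j(X,N^{-p})=0$ for $j<n$.
\item[(ii)] The global sections of $N^p$ realize arbitrary jets of order $\lfloor\gamma p\rfloor$ at all points of $\Sigma$ simultaneously. The same holds for $\omega_X\otimes N^p$.
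\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Serre vanishing on the model, base change, and Serre duality. For (ii), choose $q$ such that $N^q$ is very ample on the model, and such that $N^j$ and $\omega_X\otimes N^j$ are globally generated on the model for all $j\geq q$. Then $N^p$ and $\omega_X\otimes N^p$ are products of $\lfloor p/q\rfloor-1$ very ample line bundles and a globally generated one. Hence they are $(\lfloor p/q\rfloor-1)$-jet ample, and any $\gamma<1/(q\cdot\#\Sigma)$ works.
\end{proof}

\subsection{Slopes}\label{secslopes}

Semistability is not preserved by Frobenius pullback. We only need an asymptotic substitute, which we obtain by restricting to a curve.

Let $V$ be a vector bundle on a smooth projective curve, and let $c\in\QQ$. We write $V\succeq c$ if the class $c_1(\sO(1))-c\cdot[\text{fiber}]$ is nef on $\PP(V)$. In any characteristic, this condition passes to quotient bundles and implies $\mu_{\min}(V)\geq c$. Moreover,
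\begin{equation}\label{nefrules}
V\succeq c \text{ and } V'\succeq c'\ \Longrightarrow\ V\otimes V'\succeq c+c'.
\end{equation}
Indeed, after a finite cover that makes $c$ and $c'$ integral, this says that tensor products of nef bundles are nef (see \cite{Bar71} for positive characteristic). In characteristic $p$, the condition $V\succeq c$ also implies $F^*V\succeq pc$.

If $V$ is a complex vector bundle and $c<\mu_{\min}(V)$, then the class above is ample \cite[Section 6.4]{Laz04}. Therefore $V\succeq c$ holds for $p\gg0$.

\begin{lemma}\label{restriction}
Let $C\subseteq S$ be a smooth ample curve, over any algebraically closed field. Let $\cP$ and $\cQ$ be torsion-free sheaves on $S$ that are locally free along $C$.
\begin{enumerate}
\item[(i)] If $\mu_{\min}(\cP|_C)>\mu_{\max}(\cQ|_C)$, then $\Hom(\cP,\cQ)=0$.
\item[(ii)] If $\mu_{\max}(\cQ|_C)\leq b$ with $b\geq0$, then $h^0(S,\cQ)\leq(b+1)^2\rk\cQ$.
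\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero map $\cP\to\cQ$ vanishes to some finite order $j\geq 0$ along $C$. It induces a nonzero map $\cP|_C\to\cQ(-jC)|_C$, which proves (i).

For (ii), we filter the sections by their order along $C$ and obtain
$$h^0(S,\cQ)\leq\sum_{j\geq0}h^0\big(C,\cQ(-jC)|_C\big).$$
The terms with $j>b$ are zero. In each of the others, a section that vanishes at $\lfloor b\rfloor+1$ points is zero, so the term is at most $(b+1)\rk\cQ$.
\end{proof}

\subsection{Frobenius on a projective bundle}\label{secfrobenius}

In this section the ground field is algebraically closed of characteristic $p$. We compare Frobenius pullback on $X$ with Frobenius pullback on $S$.

The map $e\mapsto e^p$ embeds $F^*E$ in $\Sym^pE$. Let
$$T=\bigoplus_jT^j=\Sym E/(F^*E)$$
be the quotient by the ideal that it generates. Locally, $T=\sO_S[y_1,\ldots,y_r]/(y_1^p,\ldots,y_r^p)$. Hence each $T^j$ is a quotient bundle of $E^{\otimes j}$, and $\sum_i\rk T^{ip}=p^{r-1}$. The top piece is $T^{r(p-1)}\cong(\det E)^{p-1}$, and multiplication into it gives isomorphisms
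\begin{equation}\label{Tdual}
(T^j)^\vee\cong T^{r(p-1)-j}\otimes(\det E)^{1-p}.
\end{equation}

Let $\cG$ be a perfect complex on $X$ such that $\cF_i:=\bR f_*\cG(-i)$ is a sheaf in degree $0$ for $0\leq i\leq r-1$. The map $f^*E\to\sO_X(1)$ induces multiplication maps $E\otimes\cF_i\to\cF_{i-1}$.

\begin{lemma}\label{frobenius}
The complex $\cW=\bR f_*F^*\cG$ is a sheaf in degree $0$. Suppose that $\cP_i\subseteq\cF_i$ are subsheaves with $E\cdot\cP_i\subseteq\cP_{i-1}$ for $1\leq i\leq r-1$. Then there is a subsheaf $\cP\subseteq\cW$ such that $\cP$ and $\cW/\cP$ have finite filtrations whose successive quotients are, respectively,
$$F^*\cP_i\otimes T^{ip}\qquad\text{and}\qquad F^*(\cF_i/\cP_i)\otimes T^{ip},\qquad 0\leq i\leq r-1.$$
Moreover, every class $\alpha$ in the Grothendieck group $K(X)$ satisfies
\begin{equation}\label{euler}
\chi(X,F^*\alpha)=\sum_{i=0}^{r-1}\chi\big(S,F^*f_!(\alpha(-i))\otimes T^{ip}\big).
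\end{equation}
\end{lemma}

\begin{proof}
Let $g\colon X'=\PP(F^*E)\to S$. We factor $F=\pi\circ\Phi$, where $\Phi\colon X\to X'$ is the relative Frobenius and $\pi\colon X'\to X$ is the base change of the Frobenius of $S$. Consider the functor
$$\Psi(-)=\bR g_*(\pi^*\cG\otimes-).$$
By the projection formula and flat base change,
$$\Psi(\Phi_*\sO_X)=\cW,\qquad \Psi\big(g^*V(-i)\big)=F^*\cF_i\otimes V$$
for any vector bundle $V$ on $S$ and $0\leq i\leq r-1$.

The sheaf $\Phi_*\sO_X$ corresponds to the graded $\Sym(F^*E)$-module $\bigoplus_j\Sym^{jp}E$. Locally on $S$ this module is free. A basis is given by the monomials whose exponents are less than $p$ and whose degree is divisible by $p$, and these have degree $ip$ with $0\leq i\leq r-1$. Consider the natural maps
$$\nu_i\colon g^*\Sym^{ip}E\otimes\sO_{X'}(-i)\to\Phi_*\sO_X.$$
The subsheaves $\operatorname{im}\nu_0+\cdots+\operatorname{im}\nu_i$ therefore filter $\Phi_*\sO_X$, with successive quotients $g^*T^{ip}(-i)$. This gives (\ref{euler}).

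We now apply $\Psi$ to this filtration. We find that $\cW$ is a sheaf, and we obtain maps
$$m_i=\Psi(\nu_i)\colon F^*\cF_i\otimes\Sym^{ip}E\to\cW.$$
The subsheaves $\cW_{\leq i}=\operatorname{im}m_0+\cdots+\operatorname{im}m_i$ filter $\cW$, and $m_i$ induces an isomorphism
$$F^*\cF_i\otimes T^{ip}\cong\cW_{\leq i}/\cW_{\leq i-1}.$$

There are two maps from $F^*\cF_i\otimes F^*E\otimes\Sym^{(i-1)p}E$ to $\cW$. One multiplies the last two factors and applies $m_i$. The other multiplies the first two factors and applies $m_{i-1}$. They coincide, because the corresponding maps to $\Phi_*\sO_X$ do. Define
$$\cP_{\leq i}=\sum_{j\leq i}m_j\big(F^*\cP_j\otimes\Sym^{jp}E\big),\qquad \cP=\cP_{\leq r-1}.$$
Since $E\cdot\cP_i\subseteq\cP_{i-1}$, the map $m_i$ induces a surjection $F^*\cP_i\otimes T^{ip}\to\cP_{\leq i}/\cP_{\leq i-1}$. Its composition with the map to $\cW_{\leq i}/\cW_{\leq i-1}$ is the inclusion
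$$F^*\cP_i\otimes T^{ip}\subseteq F^*\cF_i\otimes T^{ip}.$$
Hence the surjection is an isomorphism, and $\cP\cap\cW_{\leq i}=\cP_{\leq i}$ for all $i$. The induced filtration on $\cW/\cP$ then has the stated quotients.
\end{proof}

\section{The extension attached to a subscheme}

From now until the end of Section \ref{secgrowth}, the bundle $E$ is semistable with respect to an ample divisor $H$ on the complex surface $S$. We fix ample line bundles $L_1,\ldots,L_m$ on $X$ and put
$$M_t=L_1\otimes\cdots\otimes L_t,\qquad A=M_m.$$
We assume that $Z\subseteq X$ is a subscheme of length $\ell$ for which the restriction map on sections of $\omega_X\otimes A$ is \emph{not} surjective. The index $t$ always satisfies
\begin{equation}\label{range}
r+\ell-2\leq t\leq m-1.
\end{equation}
In this range both $M_t$ and $A\otimes M_t^{-1}$ are ample.

\subsection{Definition}\label{secdefinition}

In this section we construct the extension and its direct images over $\CC$.

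By assumption, some nonzero linear form on $H^0(Z,\omega_X\otimes A|_Z)$ vanishes on all global sections. By Serre duality, it corresponds to a nonzero class
$$\eta\in\Ext^n(\sO_Z,A^{-1})$$
whose image in $\Ext^n(\sO_X,A^{-1})$ is zero. Hence $\eta$ is the image of a class $\xi\in\Ext^{n-1}(I_Z,A^{-1})$ under the connecting map. As $n-1=r$, we obtain a perfect complex $\cK$ and an exact triangle
\begin{equation}\label{triangle}
A^{-1}[r-1]\to\cK\to I_Z\xrightarrow{\ \xi\ }A^{-1}[r].
\end{equation}

\begin{lemma}\label{sheaves}
For $0\leq i\leq r-1$, the complex
$$\cF_{t,i}:=\bR f_*\big(\cK\otimes M_t(-i)\big)$$
is a torsion-free sheaf in degree $0$.
\end{lemma}

\begin{proof}
Put $N=M_t(-i)$. The fiber degree of $N\otimes A^{-1}$ is negative. Hence $\bR f_*(N\otimes A^{-1})[r-1]$ is a locally free sheaf, possibly zero, in degree $0$.

The fiber degree of $N$ is at least $\ell-1$ by (\ref{range}). We claim that $f_*N\to f_*(N|_Z)$ is surjective. Over the local ring of a point $s\in f(Z)$, choose homogeneous coordinates $y_1,\ldots,y_r$ such that $y_1$ is invertible on $Z$. The images in $(f_*\sO_Z)_s$ of the polynomials of degree at most $j$ in the $y_a/y_1$ increase strictly with $j$, until they fill this algebra. The image is nonzero for $j=0$, so it is everything for $j\geq\ell-1$. This proves the claim.

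It follows that $\bR f_*(I_Z\otimes N)$ is a subsheaf of the vector bundle $f_*N$. The lemma now follows from (\ref{triangle}).
\end{proof}

Consider $E$ together with the Harder--Narasimhan factors, with respect to $H$, of the finitely many sheaves $\cF_{t,i}$. By Flenner's restriction theorem \cite[Theorem 7.1.1]{HL10}, there is a smooth curve $C$ in a multiple of $H$ such that all of these sheaves are locally free along $C$ and have semistable restriction to $C$. We measure slopes by degrees on $C$, and we write $\mu=\mu(E|_C)$.

\begin{definition}\label{positivepart}
Let $\cP_{t,i}\subseteq\cF_{t,i}$ be the step of the Harder--Narasimhan filtration formed by the factors of slope greater than $-i\mu$. Put $\cQ_{t,i}=\cF_{t,i}/\cP_{t,i}$.
\end{definition}

There is a rational number $\delta>0$ such that, for all $t$ and $i$,
\begin{equation}\label{gap}
\mu_{\min}(\cP_{t,i}|_C)\geq\delta-i\mu,\qquad \mu_{\max}(\cQ_{t,i}|_C)\leq-i\mu.
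\end{equation}
Here, and below, slope conditions on the zero sheaf are empty. In characteristic zero, $\mu_{\min}$ is additive for tensor products. Thus $\Hom(E\otimes\cP_{t,i},\cQ_{t,i-1})=0$ by Lemma \ref{restriction}(i), and so
\begin{equation}\label{submodule}
E\cdot\cP_{t,i}\subseteq\cP_{t,i-1}.
\end{equation}

\subsection{Frobenius pullback}\label{secpullback}

We now reduce all of the data above modulo $p$. The class $\eta$ remains nonzero. By (\ref{submodule}), Lemma \ref{frobenius} applies to $\cG=\cK\otimes M_t$. It gives an exact sequence of sheaves on $S$
\begin{equation}\label{PWQ}
0\to\cP_t\to\cW_t\to\cQ_t\to0,\qquad \cW_t=\bR f_*(F^*\cK\otimes M_t^p).
\end{equation}
The sheaf $\cP_t$ is filtered by the $F^*\cP_{t,i}\otimes T^{ip}$, and $\cQ_t$ is filtered by the $F^*\cQ_{t,i}\otimes T^{ip}$. In particular, both are torsion-free, locally free along $C$, and of rank $O(p^{r-1})$.

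\begin{proposition}\label{vanishing}
The following statements hold.
\begin{enumerate}
\item[(i)] $H^2(S,\cP_t)=0$ for $p\gg0$.
\item[(ii)] $h^0(S,\cQ_t)=o(p^n)$.
\item[(iii)] $\Hom(\cP_t,\cQ_{t+1})=0$ for $t\leq m-2$ and $p\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a rational number $0<\epsilon<\delta/(2r+1)$. By (\ref{gap}) and the semistability of $E|_C$, for $p\gg0$ we have
$$E|_C\succeq\mu-\epsilon,\qquad \cP_{t,i}|_C\succeq\delta-i\mu-\epsilon,\qquad (\cQ_{t,i}|_C)^\vee\succeq i\mu-\epsilon.$$
As $T^j$ is a quotient of $E^{\otimes j}$, the first condition gives $T^j|_C\succeq j(\mu-\epsilon)$. Combining this with (\ref{Tdual}), we obtain
$$T^{ip}|_C\succeq ip(\mu-\epsilon),\qquad (T^{ip}|_C)^\vee\succeq-ip\mu-rp\epsilon.$$
We apply (\ref{nefrules}) to the graded pieces of $\cP_t|_C$ and of $(\cQ_t|_C)^\vee$. The terms involving $\mu$ cancel, and we are left with
\begin{equation}\label{slopesp}
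\mu_{\min}(\cP_t|_C)\geq(\delta-r\epsilon)p,\qquad \mu_{\max}(\cQ_t|_C)\leq(r+1)\epsilon p.
\end{equation}

Lemma \ref{restriction}(i) now gives (iii). It also gives $\Hom(\cP_t,\omega_S)=0$ for $p\gg0$, which is (i) by Serre duality. Finally, Lemma \ref{restriction}(ii) shows that
$$\limsup p^{-n}h^0(S,\cQ_t)\leq(r+1)^2\epsilon^2\max_i\rk\cF_{t,i}.$$
Since $\epsilon$ can be taken arbitrarily small, (ii) follows.
\end{proof}

\section{Study of the Frobenius thickening}

The sheaves $\cP_t$ determine subspaces of the finite dimensional algebra
$$R=H^0\big(X,\sO_X/I_Z^{[p]}\big),\qquad \dim R=\ell p^n.$$
We compute the dimensions of these subspaces by Riemann--Roch, and then we compare them using local coordinates. Theorem \ref{thmB} is proved in Section \ref{secgrowth}.

We trivialize $\omega_X$ and each $L_j$ near $Z$, so that sections of products of these line bundles restrict to elements of $R$. We also fix a number $\gamma$ as in Lemma \ref{serre}, with $\Sigma=\Supp Z$, that works for all of the line bundles $L_j$, $M_t$ and $A\otimes M_t^{-1}$.

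\subsection{The subspaces and their dimensions}\label{secsubspaces}

Let $V_t\subseteq R$ be the image of $H^0(X,M_t^p)$. For $p\gg0$, Lemma \ref{serre}(i) gives
$$H^1\big(X,I_Z^{[p]}\otimes M_t^p\big)=R/V_t.$$
It also shows that $M_t^p\otimes A^{-p}$ has cohomology only in degree $n=r+1$. We pull back (\ref{triangle}) by $F$, twist by $M_t^p$, and take cohomology. This yields
\begin{equation}\label{h0W}
h^0(S,\cW_t)=h^0\big(X,I_Z^{[p]}\otimes M_t^p\big)=h^0(X,M_t^p)-\dim V_t,
\end{equation}
together with an exact sequence
\begin{equation}\label{h1W}
0\to H^1(S,\cW_t)\to R/V_t\xrightarrow{\ \theta\ }H^n(X,M_t^p\otimes A^{-p}).
\end{equation}
Up to sign, $\theta$ is the Yoneda product with $F^*\eta$.

\begin{definition}\label{defU}
We define $U_t$ to be the subspace with $V_t\subseteq U_t\subseteq R$ such that $U_t/V_t$ is the image of
$$H^1(S,\cP_t)\to H^1(S,\cW_t)\subseteq R/V_t.$$
\end{definition}

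\begin{example}
The construction also makes sense for $r=1$, where $X=S$ and $\cK$ is Reider's extension. Take $X=\PP^2$, $L_1=L_2=\sO(1)$, and $Z$ a point. Then (\ref{triangle}) is the Koszul sequence of $Z$, and $\cK\otimes M_1=\sO^{\oplus2}$. Its positive part is zero. Hence $U_1=V_1$ is spanned by the monomials of degree at most $p$ in $R=k[x,y]/(x^p,y^p)$, where $k$ is the ground field. We obtain $\lim p^{-2}\dim U_1=1/2$, which is the only half-integer strictly between $0$ and $\ell=1$.
\end{example}

\begin{proposition}\label{integrality}
The limit
$$e_t:=\lim p^{-n}\dim U_t$$
exists, and $n!\,e_t\in\ZZ$.
\end{proposition}

\begin{proof}
From (\ref{PWQ}) we have an exact sequence
$$0\to H^0(\cP_t)\to H^0(\cW_t)\to H^0(\cQ_t)\to H^1(\cP_t)\to U_t/V_t\to0.$$
We take dimensions and use (\ref{h0W}). By Proposition \ref{vanishing}(i) and (ii),
\begin{equation}\label{dimU}
\dim U_t=h^0(X,M_t^p)-\chi(S,\cP_t)-h^0(S,\cQ_t)=\chi(X,F^*M_t)-\chi(S,\cP_t)+o(p^n).
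\end{equation}

Next, we express $\chi(S,\cP_t)$ in terms of a class on the complex variety $X$. For $0\leq i,j\leq r-1$, the class $f_![\sO_X(j-i)]$ equals $0$ if $j<i$, and it equals $1$ if $j=i$. By solving a unitriangular system, we find classes $\beta_j\in K(S)$ such that $\alpha_t=\sum_{j=0}^{r-1} f^*\beta_j\cdot[\sO_X(j)]$ satisfies
$$f_!(\alpha_t(-i))=[\cP_{t,i}],\qquad 0\leq i\leq r-1.$$
The class $\alpha_t$ does not depend on $p$, and its reduction satisfies the same equations for $p\gg0$. By (\ref{euler}) and the filtration of $\cP_t$,
$$\chi(S,\cP_t)=\sum_i\chi(S,F^*\cP_{t,i}\otimes T^{ip})=\chi(X,F^*\alpha_t).$$

By the splitting principle, $F^*$ multiplies $\ch_j$ by $p^j$. Intersection numbers are preserved by reduction. Applying Hirzebruch--Riemann--Roch to (\ref{dimU}), we conclude that
$$e_t=\int_X\ch_n\big([M_t]-\alpha_t\big).$$
As $n!\ch_n$ is a polynomial with integer coefficients in the Chern classes, $n!\,e_t$ is an integer.
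\end{proof}

\begin{proposition}\label{bounds}
We have $0<e_t<\ell$.
\end{proposition}

\begin{proof}
For $x\in\Supp Z$ we have $I_Z^{[p]}\subseteq\fm_x^{p}\subseteq\fm_x^{\lfloor\gamma p\rfloor+1}$. By Lemma \ref{serre}(ii), the space $V_t$ surjects onto $\sO_X/\fm_x^{\lfloor\gamma p\rfloor+1}$. Since $V_t\subseteq U_t$, this gives $e_t\geq\gamma^n/n!$.

For the upper bound, recall that Serre duality is an isomorphism of $R$-modules
$$\Ext^n\big(\sO_X/I_Z^{[p]},A^{-p}\big)\cong R^\vee,$$
where $R^\vee$ is the dual vector space. Let $\lambda\in R^\vee$ be the linear form corresponding to $F^*\eta$. For $u\in R$ and $\tau\in H^0(X,\omega_X\otimes A^p\otimes M_t^{-p})$, the Serre pairing of $\theta(u)$ with $\tau$ is $\pm\lambda(\tau u)$. By (\ref{h1W}), all of the linear forms $\tau\cdot\lambda$ vanish on $U_t$. Therefore $\dim R/U_t$ is at least the dimension of the image of
\begin{equation}\label{dualsections}
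H^0(X,\omega_X\otimes A^p\otimes M_t^{-p})\to R/\Ann(F^*\eta).
\end{equation}

We may regard $\eta$ as a nonzero section of the finite length sheaf $\mathscr{E}xt^n(\sO_Z,A^{-1})$. Its annihilator is contained in $\fm_x$ for some $x\in\Supp Z$. As $F$ is flat,
$$\Ann(F^*\eta)=\Ann(\eta)^{[p]}\subseteq\fm_x^{\lfloor\gamma p\rfloor+1}.$$
By Lemma \ref{serre}(ii), the image of (\ref{dualsections}) surjects onto $\sO_X/\fm_x^{\lfloor\gamma p\rfloor+1}$. Hence $\ell-e_t\geq\gamma^n/n!$.
\end{proof}

\subsection{Comparing consecutive subspaces}\label{secgrowth}

In this section we show that the numbers $e_t$ increase strictly, and we deduce Theorem \ref{thmB}. The starting point is that the subspaces $U_t$ are compatible with multiplication by global sections.

\begin{lemma}\label{multiplication}
Let $t\leq m-2$ and $p\gg0$. Then $\sigma\cdot U_t\subseteq U_{t+1}$ for every $\sigma\in H^0(X,L_{t+1}^p)$.
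\end{lemma}

\begin{proof}
Multiplication by $\sigma$ gives a morphism $F^*\cK\otimes M_t^p\to F^*\cK\otimes M_{t+1}^p$, and hence a map of sheaves $\cW_t\to\cW_{t+1}$. Under the inclusions in (\ref{h1W}), the induced map on $H^1$ is the restriction of $\sigma\colon R/V_t\to R/V_{t+1}$. By Proposition \ref{vanishing}(iii), the map of sheaves sends $\cP_t$ into $\cP_{t+1}$. The lemma follows from Definition \ref{defU}.
\end{proof}

\begin{proposition}\label{growth}
For $t\leq m-2$ we have $e_t<e_{t+1}$.
\end{proposition}

\begin{proof}
Let $k$ be the ground field of characteristic $p$, and choose local coordinates $z_1,\ldots,z_n$ at each point of $\Sigma=\Supp Z$. Since $I_Z$ contains the $\ell$-th power of the maximal ideal at each of these points, $R$ is a quotient of
$$\widetilde R=\prod_{x\in\Sigma}k[z_1,\ldots,z_n]/(z_1^{\ell p},\ldots,z_n^{\ell p}).$$
Let $\widetilde U_t\subseteq\widetilde R$ be the preimage of $U_t$. It contains the images of all sections of $M_t^p$, and Lemma \ref{multiplication} holds for these preimages as well.

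The monomial basis of $\widetilde R$ is indexed by
$$\Pi=\Sigma\times\{0,\ldots,\ell p-1\}^n.$$
We order $\Pi$ first by total degree, then by a fixed ordering of $\Sigma$, and then lexicographically. The \emph{initial index} of a nonzero element of $\widetilde R$ is the smallest index with a nonzero coefficient. Let $\Gamma_t\subseteq\Pi$ be the set of initial indices of nonzero elements of $\widetilde U_t$. Then $\#\Gamma_t=\dim\widetilde U_t$.

Put $w=\lfloor\gamma p/n\rfloor$, and let $v_1,\ldots,v_n$ be the standard basis of $\ZZ^n$. For $p\gg 0$, we claim the following.
\begin{enumerate}
\item[(a)] $\Gamma_t$ contains $\Sigma\times\{0,\ldots,w-1\}^n$.
\item[(b)] $\Gamma_t\subseteq\Gamma_{t+1}$.
\item[(c)] If $(x,a)\in\Gamma_t$ and $(x,a+wv_j)\in\Pi$, then $(x,a+wv_j)\in\Gamma_{t+1}$.
\end{enumerate}
Statement (a) follows from Lemma \ref{serre}(ii) for $M_t$. By the same lemma for $L_{t+1}$, there is a section $\sigma$ of $L_{t+1}^p$ that is congruent to $z_j^w$ modulo $\fm_x^{w+1}$ at every $x\in\Sigma$. Multiplication by $\sigma$ shifts an initial index by $wv_j$, provided that the result lies in $\Pi$. Thus (c) follows from Lemma \ref{multiplication}. For (b), we use in the same way a section with value $1$ at every point of $\Sigma$.

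Now let $(x,a)\in\Pi\smallsetminus\Gamma_t$. Reducing the coordinates of $a$ modulo $w$ gives an element of $\Gamma_t$, by (a). We join this element to $(x,a)$ by a path in $\Pi$ whose steps are of the form $wv_j$. By (c), the first point of the path that lies outside $\Gamma_t$ belongs to $\Gamma_{t+1}$. Hence every element of $\Pi\smallsetminus\Gamma_t$ is congruent modulo $w$ to an element of $\Gamma_{t+1}\smallsetminus\Gamma_t$ over the same point $x$.

Each such congruence class has at most $(\ell p/w+1)^n$ elements. Using (b), we obtain
$$\dim R-\dim U_t\leq\Big(\frac{\ell p}{w}+1\Big)^n\big(\dim U_{t+1}-\dim U_t\big).$$
We divide by $p^n$ and pass to the limit:
$$\ell-e_t\leq\Big(\frac{n\ell}{\gamma}+1\Big)^n(e_{t+1}-e_t).$$
The left-hand side is positive by Proposition \ref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that the restriction map is not surjective. By Propositions \ref{integrality}, \ref{bounds} and \ref{growth}, the numbers $n!\,e_t$, with $t$ in the range (\ref{range}), are distinct integers strictly between $0$ and $\ell\cdot n!$. Therefore
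$$m-(r+\ell-2)\leq\ell\cdot n!-1.$$
Since $r=n-1$, this says that $m\leq\ell(n!+1)+n-4$, contrary to the hypothesis.
\end{proof}

\begin{remark}\label{remunstable}
The semistability of $E$ is used in (\ref{submodule}) and in (\ref{slopesp}). If $E$ is unstable, the slopes of $T^{ip}$, for $1\leq i\leq r-1$, are spread over an interval whose length is proportional to $p$. A single Harder--Narasimhan factor of $\cF_{t,i}$ can then contribute both positive and negative slopes to $\cW_t$. In that case our proof of Proposition \ref{integrality} does not apply.
\end{remark}

\section{Applications}

We deduce the remaining results stated in the Introduction. All varieties are now defined over $\CC$.

\subsection{Very ampleness and jets}

The first two statements follow by choosing $Z$ appropriately.

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corC}]
A line bundle is very ample if and only if its sections surject onto every subscheme of length two. Hence Theorem \ref{thmA} is the case $\ell=2$ of Theorem \ref{thmB}.

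For $k$-jet ampleness we consider the subschemes defined by $\fm_{x_1}^{k_1}\cdots\fm_{x_s}^{k_s}$, where the points are distinct and $\sum k_j=k+1$. Such a subscheme has length
$$\sum_j\binom{n+k_j-1}{n}\leq\binom{n+k}{n},$$
so Theorem \ref{thmB} applies to it.
\end{proof}

\subsection{Extensions of ample semistable bundles}

To prove Theorem \ref{thmD}, we degenerate $E$ to a direct sum and use the resulting torus action. We need the following two results.
\begin{enumerate}
\item[(i)] If $V$ is an ample vector bundle on a smooth projective variety, then $V\otimes\det V$ is Nakano positive \cite{Ber09}.
\item[(ii)] Let $Y$ be a smooth projective variety of dimension $d$, let $L$ be an ample line bundle, and let $G$ be a Nakano semipositive vector bundle on $Y$. Then $\omega_Y\otimes G\otimes L^j$ is globally generated for $j\geq(d^2+d+2)/2$ \cite{dC98}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmD}]
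Let $E_1,\ldots,E_s$ be the successive quotients, and let $r_i=\rk E_i$. By Theorem \ref{thmA} we may assume that $s\geq2$. Put $N=\omega_X\otimes\sO_X(m)$, and note that the hypothesis reads $m-r\geq2\cdot n!$.

The Rees construction gives a vector bundle on $S\times\mathbb{A}^1$ whose restriction over $0$ is $\bigoplus E_i$, and whose other restrictions are isomorphic to $E$. The bundle $\bigoplus E_i$ is ample. By Kodaira vanishing, the sections of the adjoint bundle on the central fiber extend to the nearby fibers. Thus very ampleness on the central fiber implies very ampleness on $\PP(E)$, and we may assume that $E=\bigoplus E_i$.

The torus $(\CC^*)^s$ now acts on $X$, and its fixed locus is the disjoint union of the $Y_i=\PP(E_i)$. The length two subschemes on which the restriction map for $N$ is not surjective form a closed invariant subset of the Hilbert scheme. If this subset is nonempty, it has a fixed point by Borel's theorem. It is therefore enough to consider a subscheme $Z$ that is fixed by the torus. We use the decomposition of
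$$H^0(X,N)=H^0(S,\omega_S\otimes\det E\otimes\Sym^{m-r}E)$$
into weight spaces.

The summand corresponding to $\Sym^{m-r}E_i$ restricts isomorphically onto $H^0(Y_i,N|_{Y_i})$, and it vanishes on $Y_j$ for $j\neq i$. Moreover,
$$N|_{Y_i}=\omega_{Y_i}\otimes\sO_{Y_i}(m-r+r_i)\otimes f^*\Big(\bigotimes_{j\neq i}\det E_j\Big).$$
This line bundle is very ample. If $r_i\geq2$, this follows from Theorem \ref{thmA}, after absorbing the nef factor into one copy of $\sO_{Y_i}(1)$. If $r_i=1$, it follows from Reider's theorem, as $m-r+1\geq4$. This proves surjectivity when $Z$ is contained in $\bigcup Y_i$.

In the remaining case, $Z$ is given by a point $x\in Y_i$ and a tangent vector of nonzero weight. The weight decomposition of the conormal bundle of $Y_i$ is $\bigoplus_{j\neq i}f^*E_j(-1)|_{Y_i}$. Hence the tangent vector is a nonzero linear form on the fiber at $x$ of one summand $f^*E_j(-1)$. We already have a section of $N$ that does not vanish at $x$.

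The sections in the summand corresponding to $\Sym^{m-r-1}E_i\otimes E_j$ vanish on $Y_i$. Their derivatives along $Y_i$ are exactly the global sections of
$$N\otimes f^*E_j(-1)|_{Y_i}=\omega_{Y_i}\otimes\sO_{Y_i}(m-r+r_i-1)\otimes f^*\Big(E_j\otimes\bigotimes_{l\neq i}\det E_l\Big).$$
The last factor is Nakano semipositive by (i). Since $\dim Y_i\leq n-1$ and $m-r+r_i-1\geq2\cdot n!$, this vector bundle is globally generated by (ii). Thus some section of $N$ vanishes at $x$ but not on $Z$, and the restriction map to $Z$ is surjective.
\end{proof}

\end{document}
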